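# A short proof that the Albanese map of a projective manifold with nef anticanonical bundle is locally trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao proved that the Albanese map of a complex projective manifold with nef anticanonical bundle is locally trivial. We give a short proof from textbook results. The cone theorem and the weak law of large numbers show that the covers induced by multiplication by $k$ on the Albanese variety have bounded degree. Counting their automorphisms then produces holomorphic vector fields that trivialize the map. Surjectivity and flatness of the Albanese map are consequences of the argument, not inputs.

## 1. Introduction

Manifolds are complex and connected. We prove the following theorem, which contains Theorems 1.2 and 4.1 of [Cao19].

**Theorem.** *Let $X$ be a projective manifold with $-K_X$ nef, and let $p\colon X\to Y=\mathbb C^q/\Lambda$ be its Albanese map. Then every constant vector field on $Y$ lifts to a holomorphic vector field on $X$. The fibre $F=p^{-1}(0)$ is a projective manifold, and there is a biholomorphism*
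$$X\times_Y\mathbb C^q\simeq \mathbb C^q\times F$$
*over $\mathbb C^q$. In particular, $p$ is locally trivial.*

### Previous results

Local triviality was conjectured for compact Kähler manifolds by Demailly, Peternell and Schneider, who proved it when $-K_X$ is hermitian semipositive [DPS96]. For projective $X$, Q. Zhang proved that $p$ is surjective with connected fibres [Zha96]. Lu, Tu, Zhang and Zheng proved that it is flat with reduced fibres [LTZZ10]. Cao and Höring treated the case where the general fibre has big anticanonical bundle [CH17].

Cao [Cao19] settled the projective case. His proof uses:

- the results of [Zha96] and [LTZZ10];
- Ohsawa–Takegoshi extension and the positivity of direct images [BP08, PT18], applied to resolutions of fibre products;
- the structure theory of numerically flat vector bundles [DPS94] and their flat connections [Sim92].

Patakfalvi and Zdanowicz gave a more algebraic approach, which covers characteristic zero in an appendix with Codogni [PZ19]. It proceeds through flatness, restriction to curves, semipositivity theorems and numerical flatness. There are extensions to klt pairs [Wan22], to the Kähler setting [MWWZ25], and to positive characteristic [Eji23, FZ26]. Li and Xu [LX26] deduce the lifting of vector fields from these structure theorems; see also [ZhY26].

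Every earlier proof of the general case that I know first shows that certain direct image sheaves are numerically flat, and then recovers the fibration from their flat structures.

### What is new

The statement is known; the contribution is the proof. It uses none of the three groups of results listed above, and no semipositivity theorem or stability theory in their place. It never examines a fibre of $p$ until the vector fields have been found. It has two main steps.

1. **A volume computation on the ordinary product $X^N$** (§§3–4). The law of large numbers and the cone theorem give a line bundle $L$ on $X$ and an ample line bundle $\Theta$ on $Y$ such that $L+t\,p^*\Theta$ is ample, of degree $\mathrm{const}\cdot t^q$, for every $t>0$.
2. **A count of automorphisms** (§§5–6). By the first step, the pullbacks $X_k$ of $X$ under multiplication by $k$ on $Y$ form a bounded family. But $X_k$ has $k^{2q}$ deck transformations. This forces $\operatorname{Aut}^0(X_k)$ to act transitively on $Y$ for large $k$.

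Several devices are borrowed. Absorbing $-K_X$ into an ample class goes back to Zhang [Zha05]. Proving positivity on a product and restricting to the diagonal is Viehweg's method [Vie95], also used by Cao. Codogni and Patakfalvi [CP21] combine products with a probabilistic limit theorem in another problem. Isogenies are used in [DPS94] and [Cao19]. The regularity argument of §5 is standard; compare [FZ26, §3.2].

I make no claim here about the Kähler or singular cases.

## 2. The standard facts used

Let $V$ be a projective manifold. We write line bundles additively and denote numerical equivalence by $\equiv$.

**(A) Ample and big classes** [Laz04, Theorem 1.4.29 and §2.2]. A real divisor class on $V$ is ample if and only if it is positive on $\overline{NE}(V)\setminus\{0\}$. A nef real class with positive top self-intersection is big. That is, it is the sum of an ample real class and the class of an effective $\mathbb Q$-divisor.

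**(B) The cone theorem** [KM98, Theorem 3.7]. If $\Delta$ is an effective $\mathbb Q$-divisor and $(V,\Delta)$ is klt, there are rational curves $C_j\subset V$ such that
$$\overline{NE}(V)=\overline{NE}(V)_{K_V+\Delta\ge0}+\sum_j\mathbb R_{\ge0}[C_j].$$
Since $V$ is smooth, any effective $\mathbb Q$-divisor gives a klt pair after multiplication by a small positive rational number.

**(C) Vanishing and regularity** [Laz04, Theorems 4.2.1 and 1.8.5]. If $M$ is a line bundle and $M-K_V$ is ample, then $H^r(V,M)=0$ for $r\geq1$. If $\Theta$ is very ample and $\mathcal E$ is a coherent sheaf with $H^r(V,\mathcal E(-r\Theta))=0$ for all $r\geq1$, then $\mathcal E$ is globally generated.

**(D) Hilbert schemes** [Gro61, §§2–4]. Smooth subvarieties of a fixed projective space with given dimension and degree have only finitely many Hilbert polynomials. The relative Hilbert scheme of a projective family, for a given polynomial, is projective over the base. For a flat projective family $\mathcal V\to T$, taking graphs identifies the automorphism scheme $\operatorname{Aut}_T(\mathcal V)$ with an open subscheme of $\operatorname{Hilb}(\mathcal V\times_T\mathcal V/T)$. The identity component $\operatorname{Aut}^0(V)$ is an algebraic group with Lie algebra $H^0(V,T_V)$.

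From now on, $p\colon X\to Y$ is as in the Theorem and $n=\dim X$. We may assume $q\ge1$. By the construction of the Albanese map, $Y$ is an abelian variety, $p^*$ is injective on holomorphic $1$-forms, and $\pi_1(X)\to\pi_1(Y)$ is surjective.

Multiplication by $k$ on $Y$ is denoted by $[k]$. Its kernel $Y[k]$ has order $k^{2q}$, and $[k]^*$ is multiplication by $k^2$ on $H^2(Y,\mathbb R)$.

## 3. An ampleness criterion

**Lemma 1.** *Let $V$ be a projective manifold with $-K_V$ nef. A big real divisor class $D$ that is positive on every rational curve is ample.*

*Proof.* Write $D\equiv H+\Delta$, with $H$ ample and $\Delta$ an effective $\mathbb Q$-divisor. After scaling, we may assume that $(V,\Delta)$ is klt. We have
$$D\equiv (K_V+\Delta)+(H-K_V),$$
and $H-K_V$ is ample. So $D$ is positive on every nonzero class in $\overline{NE}(V)_{K_V+\Delta\ge0}$. It is positive on rational curves by hypothesis. By (B) it is positive on $\overline{NE}(V)\setminus\{0\}$, and by (A) it is ample. ∎

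## 4. The law of large numbers

**Proposition 2.** *There are very ample line bundles $A$ on $X$ and $\Theta$ on $Y$ such that $L=A-p^*\Theta$ satisfies, for every real $t>0$,*
$$L+t\,p^*\Theta\ \text{ is ample},\qquad (L+t\,p^*\Theta)^n=t^qA^n .$$

*Proof.* Let $A$ be any ample line bundle on $X$, and let $\omega$ be any Kähler form in $c_1(A)$. Then $\mu=\omega^n/A^n$ is a probability measure on $X$. The pointwise hermitian product of $(1,0)$-forms is given by
$$\langle\alpha,\beta\rangle\,\omega^n=n\,i\,\alpha\wedge\bar\beta\wedge\omega^{n-1}.$$

**Step 1: the polarization of $Y$.** Choose linear coordinates $z_1,\dots,z_q$ on $\mathbb C^q$ such that the forms $p^*dz_j$ are orthonormal in $L^2(\mu)$. Their pointwise Gram matrix
$$G(x)=\big(\langle p^*dz_j,\,p^*dz_l\rangle_x\big)_{1\le j,l\le q}$$
then satisfies
$$\int_X G\,d\mu=I_q. \tag{1}$$
Put $\xi=i\sum_j dz_j\wedge d\bar z_j$. We use the same letter for this Kähler form on $Y$ and for its class. Taking the trace of (1) gives
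$$n\,A^{n-1}\cdot p^*\xi=q\,A^n. \tag{2}$$

The class $\xi$ is rational. To see this, consider the alternating form
$$Q(a,b)=\frac{n}{A^n}\int_X p^*a\wedge p^*b\wedge\omega^{n-1}$$
on $H^1(Y,\mathbb C)$. It is defined over $\mathbb Q$. By (1) and by type, the classes $e_j=i\,dz_j$ and $e'_j=d\bar z_j$ form a symplectic basis for $Q$. The element
$$\xi=\sum_j e_j\wedge e_j'\in\textstyle\bigwedge^2H^1(Y,\mathbb C)=H^2(Y,\mathbb C)$$
is the bivector dual to $Q$, so it does not depend on the symplectic basis. Computing it in a rational symplectic basis shows that it is rational. Thus $\xi$ is the class of an ample $\mathbb Q$-divisor.

**Step 2: a volume on $X^N$.** For $N\ge1$, define
$$\sigma\colon X^N\to Y,\qquad \sigma(x_1,\dots,x_N)=p(x_1)+\dots+p(x_N).$$
Put $A_N=\sum_\nu \mathrm{pr}_\nu^*A$ and $\omega_N=\sum_\nu \mathrm{pr}_\nu^*\omega$, and consider the classes
$$D_s=A_N-\frac sN\,\sigma^*\xi,\qquad 0\le s\le1 .$$

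At a point $(x_1,\dots,x_N)$, let $M$ be the $q\times Nn$ matrix whose rows express the forms
$$\sigma^*dz_j=\sum_\nu \mathrm{pr}_\nu^*\,p^*dz_j$$
in a unitary coframe for $\omega_N$. Different factors of $X^N$ are orthogonal, so $MM^*=G(x_1)+\dots+G(x_N)$. Put $G_N=\frac1N\sum_\nu G(x_\nu)$. Then
$$\frac{(\omega_N-\frac sN\sigma^*\xi)^{Nn}}{\omega_N^{Nn}}
=\det\Big(I_{Nn}-\frac sN M^*M\Big)
=\det\Big(I_q-\frac sN MM^*\Big)
=\det(I_q-sG_N).$$

The matrices $G_N$ are bounded independently of $N$. Under the product measure $\mu^{\otimes N}$, the matrices $G(x_\nu)$ are independent, and they have mean $I_q$ by (1). Hence, in the Hilbert–Schmidt norm,
$$\int_{X^N}\|G_N-I_q\|^2\,d\mu^{\otimes N}=\frac1N\int_X\|G-I_q\|^2\,d\mu .$$
The determinant is Lipschitz on bounded sets of $q\times q$ matrices. Therefore, uniformly for $s\in[0,1]$,
$$\frac{D_s^{Nn}}{A_N^{Nn}}=\int_{X^N}\det(I_q-sG_N)\,d\mu^{\otimes N}=(1-s)^q+O(N^{-1/2}). \tag{3}$$

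**Step 3: ampleness.** Fix $s_0\in(0,1)$. By (3), we can choose $N$ so that $D_s^{Nn}>0$ for all $s\in[0,s_0]$. We claim that all these classes $D_s$ are ample.

Suppose not. Since $D_0$ is ample and ampleness is open, there is a smallest $s\in(0,s_0]$ for which $D_s$ is not ample. This class is nef, being a limit of ample classes, and so it is big by (A). An abelian variety contains no rational curve, so $\sigma$ contracts every rational curve $C\subset X^N$. Thus $D_s\cdot C=A_N\cdot C>0$. Since $-K_{X^N}$ is nef, Lemma 1 shows that $D_s$ is ample, a contradiction.

On the diagonal $X\subset X^N$ we have $\sigma=[N]\circ p$. Hence $D_{s_0}$ restricts to $N(A-s_0\,p^*\xi)$. We conclude that
$$A-s\,p^*\xi\ \text{ is ample for every } s<1, \tag{4}$$
the case $s\le0$ being clear. In particular, $\lambda=A-p^*\xi$ is nef.

**Step 4: the degree.** Since $\lambda$ and $p^*\xi$ are nef and $\xi^{q+1}=0$, we can write
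$$P(t):=(\lambda+t\,p^*\xi)^n=\sum_{j=0}^q c_jt^j\qquad\text{with all }c_j\ge0 .$$
Equation (2) says that $P'(1)=qP(1)$, that is, $\sum_j(q-j)c_j=0$. So $c_j=0$ for $j<q$, and
$$(\lambda+t\,p^*\xi)^n=t^qA^n. \tag{5}$$

Finally, choose an integer $b>0$ such that $bA$ is very ample and $b\xi=c_1(\Theta)$ with $\Theta$ very ample. By (4) and (5), the pair $(bA,\Theta)$ has the required properties. ∎

Equation (5) already shows that $(p^*\xi)^q\ne0$, so it reproves the surjectivity of $p$.

## 5. The isogeny covers have bounded degree

Fix $A$, $\Theta$ and $L$ as in Proposition 2. For $k\ge1$, put
$$X_k=\{(x,y)\in X\times Y:\ p(x)=ky\},$$
with projections $\pi_k\colon X_k\to X$ and $p_k\colon X_k\to Y$. Then $p\circ\pi_k=[k]\circ p_k$.

The map $\pi_k$ is an étale Galois cover. Its group is $Y[k]$, acting by translation on $y$. The cover is connected because $\pi_1(X)\to\pi_1(Y)$ is surjective. So $X_k$ is a projective manifold, and $-K_{X_k}=-\pi_k^*K_X$ is nef.

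**Lemma 3.** *The line bundle $H_k=\pi_k^*L+(q+2)\,p_k^*\Theta$ is very ample. Its first Chern class is $Y[k]$-invariant, and its degree $H_k^n=(q+2)^qA^n$ does not depend on $k$.*

*Proof.* For $j\ge1$, put
$$M_j=\pi_k^*L+j\,p_k^*\Theta\ \equiv\ \pi_k^*\Big(L+\frac j{k^2}\,p^*\Theta\Big).$$
By Proposition 2, $M_j$ is ample and
$$M_j^n=k^{2q}\,(j/k^2)^q\,A^n=j^qA^n.$$
Its first Chern class is $Y[k]$-invariant because translations act trivially on the cohomology of $Y$. It remains to show that $H_k=M_{q+2}$ is very ample.

Since $M_j-K_{X_k}$ is ample, (C) gives $H^r(X_k,M_j)=0$ for all $r,j\ge1$. For $j\gg0$, Serre vanishing and the Leray spectral sequence identify this group with
$$H^0\big(Y,(R^rp_{k*}\pi_k^*L)(j\Theta)\big).$$
Hence $R^rp_{k*}\pi_k^*L=0$ for $r\ge1$. Applying Leray again, we get
$$H^r(Y,p_{k*}M_j)=0\qquad\text{for all } r,j\ge1.$$
Since $\dim Y=q$, the regularity statement in (C) shows that $p_{k*}M_{q+1}$ is globally generated.

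The bundle $\pi_k^*A$ is $p_k$-very ample, because $X_k$ is closed in $X\times Y$. So is $M_{q+1}$, which differs from it by a pullback under $p_k$. We obtain closed embeddings
$$X_k\hookrightarrow\mathbb P_Y(p_{k*}M_{q+1})\hookrightarrow\mathbb P\big(H^0(X_k,M_{q+1})\big)\times Y .$$
The very ample bundle $\mathcal O(1)\boxtimes\Theta$ restricts to $M_{q+1}+p_k^*\Theta=H_k$. ∎

## 6. Counting automorphisms

For a line bundle $H$ on a projective manifold $V$, let $\operatorname{Aut}(V,[H])$ be the group of automorphisms that fix $c_1(H)\in H^2(V,\mathbb Q)$. It contains $\operatorname{Aut}^0(V)$. The next lemma is a standard consequence of (D).

**Lemma 4.** *Given $n$ and $e$, there is a constant $C$ such that*
$$[\operatorname{Aut}(V,[H]):\operatorname{Aut}^0(V)]\le C$$
*for every projective manifold $V$ of dimension $n$ and every very ample $H$ with $H^n=e$.*

*Proof.* By generic projection, $V$ embeds in $\mathbb P^{2n+1}$ with $\mathcal O_V(1)=H$. By (D), all such $V$ occur as fibres of one flat family $\mathcal V\subset\mathbb P^{2n+1}\times T$, with $T$ of finite type over $\mathbb C$.

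Let $g\in\operatorname{Aut}(V,[H])$. By Riemann–Roch, the Hilbert polynomial of its graph with respect to $H\boxtimes H$ is
$$\chi\big(V,m(H+g^*H)\big)=\chi(V,2mH).$$
Only finitely many polynomials arise in this way. They define an open and closed subscheme $\mathcal G\subset\operatorname{Aut}_T(\mathcal V)$, which is of finite type over $T$ by (D).

The fibres of a morphism between schemes of finite type over $\mathbb C$ have a bounded number of connected components [EGA, §9.7]. Let $C$ be such a bound for $\mathcal G\to T$. If $V=\mathcal V_t$, then every coset of $\operatorname{Aut}^0(V)$ in $\operatorname{Aut}(V,[H])$ is a connected component of $\mathcal G_t$. So there are at most $C$ cosets. ∎

**Proof of the Theorem.** Take $C$ from Lemma 4 with $e=(q+2)^qA^n$, and fix $k$ with $k^2>C$.

*The group $\operatorname{Aut}^0(X_k)$ acts transitively on $Y$.* Any $g\in\operatorname{Aut}^0(X_k)$ is homotopic to the identity. So the holomorphic map $p_k\circ g-p_k\colon X_k\to Y$ is null-homotopic and lifts to $\mathbb C^q$. Since $X_k$ is compact and connected, the map is a constant $\tau(g)$. Thus
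$$p_k(gx)=p_k(x)+\tau(g)\qquad\text{for all }x\in X_k, \tag{6}$$
and $\tau\colon\operatorname{Aut}^0(X_k)\to Y$ is a homomorphism of algebraic groups. Its image $B$ is an abelian subvariety of $Y$.

By Lemma 3, the deck group $Y[k]$ lies in $\operatorname{Aut}(X_k,[H_k])$. By Lemma 4, the subgroup
$$\Gamma=Y[k]\cap\operatorname{Aut}^0(X_k)$$
has index at most $C$ in $Y[k]$. For $a\in\Gamma$ we have $\tau(a)=a$, so $\Gamma\subset B[k]$. Therefore
$$k^{2\dim B}=|B[k]|\ \ge\ |\Gamma|\ \ge\ k^{2q}/C\ >\ k^{2q-2}.$$
Hence $B=Y$.

*Vector fields lift to $X$.* Since $\tau$ is surjective, so is its differential at the identity. Differentiating (6), we find for each constant vector field $w$ on $Y$ a holomorphic vector field $v$ on $X_k$ with $dp_k(v)=w/k$.

Averaging $v$ over $Y[k]$ preserves this equation, because $Y[k]$ acts on $Y$ by translations. The averaged field descends to a holomorphic vector field $\bar v$ on $X$. Since $p\circ\pi_k=[k]\circ p_k$, it satisfies $dp(\bar v)=w$. In particular, $p$ is a submersion.

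*Trivialization.* Choose lifts $v_1,\dots,v_q$ of $\partial/\partial z_1,\dots,\partial/\partial z_q$. For $z\in\mathbb C^q$, let $\varphi_z$ be the time-one flow of $\sum_j z_jv_j$. It exists because $X$ is compact, and it depends holomorphically on $z$. It satisfies
$$\varphi_z^{-1}=\varphi_{-z},\qquad p(\varphi_z(x))=p(x)+z \pmod\Lambda .$$
So the map
$$\mathbb C^q\times F\to X\times_Y\mathbb C^q,\qquad (z,x)\mapsto(\varphi_z(x),z),$$
is a biholomorphism over $\mathbb C^q$, with inverse $(x,z)\mapsto(z,\varphi_{-z}(x))$. Restricting to open sets of $\mathbb C^q$ that map injectively to $Y$ shows that $p$ is locally trivial.

Finally, $X\times_Y\mathbb C^q$ is connected because $\pi_1(X)\to\pi_1(Y)$ is surjective. Hence $F$ is connected. ∎
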